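\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}
\newcommand{\ho}{\mathord{\diamond}}
\newcommand{\St}{\mathrm{St}}

\title{Unique factorization of skew diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a unique factorization theorem for connected skew diagrams under the composition $D\circ_W E$ of McNamara and van Willigenburg. The only ambiguity comes from factors that are single rows or columns. This extends the factorization theorem of Billera, Thomas and van Willigenburg from ribbons to all shapes.

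McNamara and van Willigenburg conjectured a criterion for two skew Schur functions to be equal, together with a formula $2^\kappa$ for the size of each equivalence class. We show that their criterion defines an equivalence relation, that $\kappa$ does not depend on the factorization, and that the classes of this relation have exactly $2^\kappa$ elements. The formula therefore follows from the criterion. We also reduce the criterion to the case of skew staircases. Its necessity remains open.
\end{abstract}

\section{Introduction}

Two skew diagrams $F$ and $F'$ are \emph{skew-equivalent}, written $F\sim F'$, if their skew Schur functions agree. Concretely, $\lambda/\mu\sim\sigma/\tau$ means that
\[
c^{\lambda}_{\mu\nu}=c^{\sigma}_{\tau\nu}\qquad\text{for every partition }\nu.
\]
The basic example is $F\sim F^*$, where $F^*$ is the rotation of $F$ by $180^\circ$. Describing all skew-equivalences is a well-known open problem (see \cite{CP} for a recent mention), and it reduces to the case of connected diagrams \cite{RSW}.

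For ribbons, the problem was solved by Billera, Thomas and van Willigenburg \cite{BTW}. They defined a composition of ribbons and showed that equivalent ribbons differ by rotating some of their factors. They also proved a unique factorization theorem, which shows that each class has size a power of $2$. Reiner, Shaw and van Willigenburg \cite{RSW} found further constructions for thicker shapes. McNamara and van Willigenburg \cite{MW} then unified these in a single operation $D\circ_W E$. It replaces every cell of $D$ by a copy of $E$, with neighbouring copies overlapping along a subdiagram $W$.

Write $F\approx F'$ if there are expressions
\begin{equation}\label{eqn:iterated}
F=(\cdots(E_0\circ_{W_1}E_1)\cdots)\circ_{W_r}E_r,\qquad
F'=(\cdots(E'_0\circ_{W'_1}E'_1)\cdots)\circ_{W'_r}E'_r,
\end{equation}
in which $E_0'$ is $E_0$ or $E_0^*$, and each $(E_i',W_i')$ is $(E_i,W_i)$ or $(E_i^*,W_i^*)$. The pairs $(E_i,W_i)$ must satisfy four hypotheses, recalled in Section~\ref{sec:MW}.

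\begin{conjecture}[{\cite[Section 5]{MW}}]\label{conj:MW}
Let $F$ and $F'$ be connected skew diagrams.
\begin{enumerate}
\item[(a)] We have $F\sim F'$ if and only if $F\approx F'$.
\item[(b)] The skew-equivalence class of $F$ has $2^\kappa$ elements, where $\kappa$ is the number of factors with $E_i\ne E_i^*$ in any irreducible factorization of $F$.
\end{enumerate}
\end{conjecture}

Later work includes a Hopf-algebraic proof of some of the predicted identities \cite{Yeats}, and a classification for diagrams with exactly one $2\times m$ or $m\times 2$ block \cite{JL}.

Both parts of the conjecture make implicit predictions about the operation $\circ_W$ itself. Part (a) requires $\approx$ to be transitive, and part (b) requires $\kappa$ to be independent of the factorization. A diagram with two unrelated factorizations could contradict either one. For the ribbon composition of \cite{BTW}, the size of each factor divides the size of the ribbon. Overlaps remove this constraint. In this paper we determine all the ways in which a diagram can factor, and so establish both predictions.

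\subsection{Main results}

Call a factorization \newword{complete} if it has no trivial factors and cannot be refined, and call a factor \newword{straight} if it is a single row or column. Precise definitions are in Sections~\ref{sec:two-periods} and~\ref{sec:factorization}. Our main theorem is the following.

\begin{thm}\label{thm:intro-unique}
Any two complete factorizations of a connected skew diagram have the same non-straight factors, in the same order. Corresponding maximal runs of straight factors have the same product.
\end{thm}

The notation $\circ_W$ has a small redundancy, which allows a factor to be reflected for certain choices of $W$. Theorem~\ref{thm:intro-unique} refers to the normalization of Section~\ref{sec:patterns}, which removes it.

We then describe the relation $\approx$ completely.

\begin{thm}\label{thm:intro-classes}
The number $\kappa(F)$ of factors different from their rotations is the same in every complete factorization of $F$. The relation $\approx$ is an equivalence relation, and the class of $F$ has exactly $2^{\kappa(F)}$ elements. In particular, part (a) of Conjecture~\ref{conj:MW} implies part (b).
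\end{thm}

Finally, we obtain two consequences for skew-equivalence. Let $\delta_m=(m,m-1,\ldots,1)$.

\begin{corollary}\label{cor:intro}
\leavevmode
\begin{enumerate}
\item[(1)] The skew-equivalence class of $F$ has at least $2^{\kappa(F)}$ elements. Equality holds if and only if every $F'\sim F$ satisfies $F'\approx F$. Thus the two parts of Conjecture~\ref{conj:MW} are equivalent.
\item[(2)] If Conjecture~\ref{conj:MW}(a) holds for all pairs of connected diagrams $\delta_m/\mu$ and $\delta_m/\nu$, then it holds in general.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not prove that $F\sim F'$ implies $F\approx F'$, so we do not settle Conjecture~\ref{conj:MW} in full. This implication is the only part of it that remains.
\end{remark}

The proofs rest on a test for composition that involves no choice of $W$. A connected diagram is encoded by a word in two signs. It is a composition of period $p$ exactly when at most two residue classes of positions modulo $2p$ contain both signs (Proposition~\ref{prop:periods}). Composition then becomes substitution into the holes of a periodic word, an operation familiar from the theory of Toeplitz words \cite{CK}. We compare two periods by proving an analogue of the Fine--Wilf theorem \cite{FW}; see \cite{BB} for an earlier version with a hole. The passage from this comparison to unique factorization follows the scheme of Ritt's theorem on polynomials \cite{Ritt}.

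\subsection{Outline}

Section~\ref{sec:background} fixes notation and recalls $\circ_W$. In Section~\ref{sec:patterns} we describe composition in terms of words, and in Section~\ref{sec:two-periods} we classify the diagrams with two incomparable periods. Theorems~\ref{thm:intro-unique} and~\ref{thm:intro-classes} are proved in Section~\ref{sec:factorization}. Section~\ref{sec:schur} gives the applications to skew Schur functions, and Section~\ref{sec:conjectures} restates the part of the conjecture that is still open.

\section{Combinatorial notation and background}\label{sec:background}

Throughout, a \newword{diagram} is a nonempty connected skew diagram in English notation, up to translation. We write $\square$ for a single cell.

\subsection{Boundary words}

Suppose $F$ meets $n$ diagonals. Its northwest and southeast boundaries are lattice paths from its southwest corner to its northeast corner, with steps numbered $0,\ldots,n$. The \newword{word} $x_0x_1\cdots x_{2n+1}$ of $F$ is defined as follows:
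\begin{itemize}
\item $x_{2t}=\pl$ if step $t$ of the northwest path goes north, and $x_{2t}=\mi$ otherwise;
\item $x_{2t+1}=\pl$ if step $t$ of the southeast path goes east, and $x_{2t+1}=\mi$ otherwise.
\end{itemize}
We add signs as $\pm1$, and define the \newword{heights}
\[
H_F(t)=\tfrac12(x_0+x_1+\cdots+x_{2t-1}).
\]
Then $H_F(t)$ is the number of cells on the $t$-th diagonal. For $n\geq 1$, a word of length $2n+2$ comes from a diagram if and only if
\begin{equation}\label{eqn:heights}
H_F(t)\ge1\quad\text{for }1\le t\le n,\qquad\text{and}\qquad H_F(n+1)=0.
\end{equation}
We identify a diagram with its word. Every diagram begins with $\pl\pl$ and ends with $\mi\mi$, and the word of $F^*$ is given by $x^*_k=-x_{2n+1-k}$. A \newword{line} is a row $\pl\pl(\mi\pl)^{n-1}\mi\mi$ or a column $\pl\pl(\pl\mi)^{n-1}\mi\mi$.

\subsection{The Jacobi--Trudi determinant}

For a word $x$ with sum zero, put $I(x)=\{t:x_{2t}=\pl\}$ and $J(x)=\{t:x_{2t+1}=\mi\}$. For a diagram, these sets record the left and right ends of the rows. The Jacobi--Trudi identity \cite[I.5]{Mac} reads
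\begin{equation}\label{eqn:JT}
s_F=\det(h_{j-i})_{i\in I(F),\,j\in J(F)}.
\end{equation}
If the heights of $x$ are merely nonnegative, the $r$-th element of $I(x)$ is still at most the $r$-th element of $J(x)$. The determinant is then the Schur function of a possibly disconnected or empty skew shape. In particular, it is nonzero.

\subsection{The composition of McNamara and van Willigenburg}\label{sec:MW}

We summarize \cite[Section 3]{MW}. Let $W$ be a diagram, or empty. It \emph{lies in the bottom} (resp.\ \emph{top}) of $E$ if it occurs as a subdiagram containing the southwesternmost (resp.\ northeasternmost) cell. The empty diagram lies in both by convention. Suppose $W$ lies in both, and let $O$ be what remains of $E$ when the two copies are deleted. The hypotheses on $(E,W)$ are these.
\begin{enumerate}
\item[I.] No larger diagram on the same diagonals as $W$ lies in the top and bottom of $E$.
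\item[II.] At least one diagonal separates the two copies of $W$.
\item[III.] Deleting either copy of $W$ leaves a connected skew diagram.
\item[IV.] No cell of $\overline O$ is adjacent to a cell of $\overline W$.
\end{enumerate}
To define the last two sets, glue infinitely many copies of $E$ in succession along $W$. Consider the cells $c$ such that $c$ and $c+(1,1)$ both belong to the resulting shape. Such a cell is in $\overline O$ if both lie in a copy of $O$, and in $\overline W$ if one of them lies in a copy of $W$.

The diagram $D\circ_WE$ contains one copy of $E$ for each cell of $D$. For an east neighbour in $D$, the bottom $W$ of the new copy is identified with the top $W$ of the old one. The rule for a north neighbour depends on which side of the two copies of $W$, northwest or southeast, $O$ is attached to.
\begin{itemize}
\item If the sides are opposite, or $W$ is empty, the new copy is moved one unit diagonally, in the direction that gives a skew diagram.
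\item If the sides agree, the copies of $W$ are identified, and an extra translate of $W$ is added on that side. These rules are applied along the ribbons obtained by peeling $D$ from the opposite side. Diagonal neighbours in $D$ give diagonally adjacent copies of $E$.
\end{itemize}

\section{Composition via patterns}\label{sec:patterns}

We now replace $\circ_W$ by an operation on words. We use a third letter $\ho$, called a \newword{hole}, which counts as $0$ in sums.

\subsection{Patterns}

Let $0\le w<p$. Let $\Pi=\Pi_0\cdots\Pi_{2p-1}$ be a word with exactly two holes, both among its first $2w+2$ letters. If $D$ has $d$ diagonals, we form $D\circ\Pi$ as follows. Repeat $\Pi$ periodically, keep the first $2(dp+w)+2$ letters, and fill the $2d+2$ holes with the letters of $D$, in order.

\begin{definition}\label{def:pattern}
The word $\Pi$, together with $w$, is a \newword{pattern} of \newword{length} $p$ and \newword{overlap} $w$ if
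\begin{enumerate}
\item[(i)] its first $2w+2$ letters sum to zero, and so do all $2p$ letters; and
\item[(ii)] $\square\circ\Pi$ is a diagram.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:staircase}
Let $\St=\ho\pl\ho\mi$, with $p=2$ and $w=1$. The southeast boundary of $D\circ\St$ is a zigzag, so $D\circ\St=\delta_{d+1}/\mu$ for some $\mu$. The partition $D=(2,1)$ has word $\pl\pl\,\pl\mi\,\mi\pl\,\mi\mi$, and
\[
D\circ\St=(4,3,2,1)/(2),\qquad D^*\circ\St=(4,3,2,1)/(1,1).
\]
\end{example}

\begin{lemma}
If $D$ is a diagram and $\Pi$ is a pattern, then $D\circ\Pi$ is a diagram.
\end{lemma}

\begin{proof}
For $0\le s<p$, let $\sigma(s)$ be the sum of the first $2s$ letters of $\Pi$, and let $m(s)$ be the number of holes among them. Let $Y(j)$ be the sum of the first $j$ letters of $D$. By (i), the word $F=D\circ\Pi$ has sum zero, and
\begin{equation}\label{eqn:composite-heights}
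2H_F(kp+s)=\sigma(s)+Y(2k+m(s)).
\end{equation}
For $k=0$ and $k=d$ these values are the same as for $\square\circ\Pi$, since $D$ begins with $\pl\pl$ and ends with $\mi\mi$. In particular, (ii) gives
\begin{equation}\label{eqn:sigma}
\sigma(s)+m(s)\ge2\qquad(1\le s<p).
\end{equation}
For $0<k<d$ we have $Y(2k)\ge2$, $Y(2k+1)\ge1$ and $Y(2k+2)\ge2$. With \eqref{eqn:sigma}, this proves \eqref{eqn:heights}.
\end{proof}

Let $\Pi'$ have length $p'$ and overlap $w'$. We define $\Pi'\circ\Pi$ by filling the holes in $p'$ consecutive copies of $\Pi$ with the letters of $\Pi'$, and we give it overlap $w'p+w$. Then
\[
D\circ(\Pi'\circ\Pi)=(D\circ\Pi')\circ\Pi .
\]
Condition (i) is inherited, and (ii) follows from the lemma. So $\Pi'\circ\Pi$ is a pattern of length $p'p$. The only pattern of length $1$ is the identity $\ho\ho$.

The \newword{rotation} of $\Pi$ has the same overlap, and letters $\Pi^*_k=-\Pi_{2w+1-k}$, with indices taken modulo $2p$. Directly from the definitions,
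\begin{equation}\label{eqn:rotation}
(D\circ\Pi)^*=D^*\circ\Pi^*,\qquad(\Pi'\circ\Pi)^*=(\Pi')^*\circ\Pi^*.
\end{equation}

\subsection{Periods}

\begin{definition}
Let $F$ have $n$ diagonals, and let $1\le p\le n$. A \newword{$p$-class} is a residue class modulo $2p$ of positions in the word of $F$. It is \newword{mixed} if both signs occur in it. We call $p$ a \newword{period} of $F$ if at most two $p$-classes are mixed.
\end{definition}

\begin{proposition}\label{prop:periods}
The number $p$ is a period of $F$ if and only if $F=D\circ\Pi$ for a diagram $D$ and a pattern $\Pi$ of length $p$. In this case $D$ and $\Pi$ are unique, and the mixed $p$-classes are exactly the two classes of holes.
\end{proposition}

\begin{proof}
Suppose $F=D\circ\Pi$. Each class of holes begins with $\pl$ and ends with $\mi$, and the other classes are constant. So $p$ is a period. Since $w$ is the remainder of $n$ modulo $p$, both factors are determined by $F$ and $p$.

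Conversely, let $p$ be a period and write $n=dp+w$ with $0\le w<p$. The first $2p$ letters of $F$ sum to at least $2$, so at least $p+1$ classes begin with $\pl$. Likewise, at least $p+1$ classes end with $\mi$. At most two classes do both. Therefore exactly two do, and both counts equal $p+1$. It follows that there are $p-1$ unmixed classes of each sign.

Now compare the first $2w+2$ letters of $F$ with the last $2w+2$. They are the first and last letters of the classes $0,\ldots,2w+1$, and their sums are at least $2$ and at most $-2$, respectively. A mixed class contributes $2$ to the difference of these sums, and an unmixed class contributes $0$. Hence both mixed classes are among $0,\ldots,2w+1$, and the sums are exactly $2$ and $-2$.

Let $\Pi$ consist of the first $2p$ letters of $F$, with holes in the mixed classes. We have verified condition (i). The word $\square\circ\Pi$ consists of the first $2p$ letters of $F$ followed by the last $2w+2$. Since $H_F(p)=H_F(dp)=1$, it satisfies \eqref{eqn:heights}, which gives (ii). Finally, let $D$ be the subword of $F$ in the mixed classes. It has sum zero, and $H_D(k)=H_F(kp)\ge1$ for $1\le k\le d$. So $D$ is a diagram, and $F=D\circ\Pi$.
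\end{proof}

\begin{lemma}[Nested periods]\label{lem:nested}
Let $F=D\circ\Pi$, with $\Pi$ of length $p$. Then $kp$ is a period of $F$ if and only if $k$ is a period of $D$. In this case the pattern of $F$ of length $kp$ is $\Pi'\circ\Pi$, where $\Pi'$ is the pattern of $D$ of length $k$.
\end{lemma}

\begin{proof}
The $kp$-classes outside the holes of $\Pi$ are unmixed, and the others are the $k$-classes of $D$. Also, $kp\le dp+w$ if and only if $k\le d$. The last assertion follows from uniqueness in Proposition~\ref{prop:periods}.
\end{proof}

\subsection{Comparison with $\circ_W$}

Let $\tau$ exchange the letters in positions $2t$ and $2t+1$, for all $t$. On diagrams, this is reflection in a southwest--northeast axis.

\begin{proposition}\label{prop:dictionary}
If $(E,W)$ satisfies Hypotheses I--IV, there is a pattern $\Pi$ with $E=\square\circ\Pi$ such that either $D\circ_WE=D\circ\Pi$ for all $D$, or $D\circ_WE=D^\tau\circ\Pi$ for all $D$. Rotating $(E,W)$ rotates $\Pi$ and preserves the alternative. Every pattern arises from some pair $(E,W)$ under the first alternative.
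\end{proposition}

\begin{proof}
Let $W$ and $E$ have $w$ and $p+w$ diagonals, so that $w<p$ by II. If $W$ is empty, we give it the word $\pl\mi$.

We claim that $O$ has at most one cell on each diagonal $t\le w+1$. Otherwise $t\geq 2$, and by III it also meets diagonal $t-1$. Consider the cells $c$ with $c,\,c+(1,1)\in E$. They form a skew shape, which contains a cell of $\overline O$ on diagonal $t$ and a cell of $\overline W$ on diagonal $t-1$. The cells of a skew shape on two consecutive nonempty diagonals form a connected set. This contradicts IV.

Thus, on its first $w+1$ diagonals, $E$ consists of $W$ and a ribbon along one side of it. One boundary path leaves that of $W$ at a single step, and then runs parallel to it. So the first $2w+2$ letters of $E$ are those of $W$, with one letter changed from $\mi$ to $\pl$, say in position $b$. Symmetrically, the last $2w+2$ letters are those of $W$, with one letter changed from $\pl$ to $\mi$, say in position $a$. Hence $p$ is a period of $E$, and $E=\square\circ\Pi$ with holes at $a$ and $b$.

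Let $D$ have word $y$. Each diagonal of $D$ contributes a stack of consecutive diagonal translates of $E$, whose boundary paths are parallel to those of $E$. Two successive stacks meet along steps $kp,\ldots,kp+w$. There the boundary letters are those of $W$, except that the change at $a$ occurs if a ribbon of the earlier stack protrudes, and the change at $b$ occurs if a ribbon of the later stack protrudes. In both cases of Section~\ref{sec:MW}, the placement rules give:
\begin{center}
\begin{tabular}{l|cccc}
$y_{2k}\,y_{2k+1}$ & $\pl\pl$ & $\mi\mi$ & $\mi\pl$ & $\pl\mi$\\ \hline
step of $D$ & widens & narrows & moves east & moves north\\
protruding ribbon & later & earlier & both & neither
\end{tabular}
\end{center}
So positions $2kp+a$ and $2kp+b$ receive $y_{2k}$ and $y_{2k+1}$, respectively. The result is $D\circ\Pi$ if $a<b$, and $D^\tau\circ\Pi$ if $b<a$. Rotation replaces $(a,b)$ by $(2w+1-b,\,2w+1-a)$, which preserves their order.

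Conversely, given $\Pi$, let $E=\square\circ\Pi$. Let $W$ be the first $2w+2$ letters of $\Pi$, with the holes filled by $\pl,\mi$. By \eqref{eqn:composite-heights},
\[
H_W(t)=\min\{H_E(t),H_E(p+t)\}\qquad(1\le t\le w).
\]
So $W$ is a diagram or is empty. Each end of $E$ differs from $W$ in one letter, and therefore consists of $W$ and a ribbon along one side. The displayed formula gives I, and $w<p$ gives II. The two ribbons run to the diagonals $w+1$ and $p$, each of which has a single cell. This gives III. It also gives IV, since these diagonals separate $\overline O$ from $\overline W$.
\end{proof}

Note that $(D\circ\Pi)^\tau$ equals $D^\tau\circ\Pi^\tau$ if the holes occupy positions $2t,2t+1$ for some $t$, and equals $D\circ\Pi^\tau$ otherwise. Also, $\tau$ commutes with rotation. We can therefore absorb all reflections into the factors. The expressions \eqref{eqn:iterated} then become products $D\circ\Pi_1\circ\cdots\circ\Pi_r$ that differ by rotating some factors, and every such pair of products arises in this way. We work with patterns from now on.

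\section{Diagrams with two periods}\label{sec:two-periods}

Lemma~\ref{lem:nested} compares two periods when one divides the other. We now show that any other pair of periods, each at most $n/2$, comes from a row or a column.

\subsection{Straight patterns}

\begin{definition}
A pattern $\Sigma$ is \newword{straight} if $\square\circ\Sigma$ is a line. A diagram is straight if it is a line.
\end{definition}

\begin{example}\label{ex:rows}
Let $R(p,w)$ be the pattern of length $p$ of a row with $p+w$ cells, where $w<p$. It is $(\mi\pl)^p$ with holes in positions $0$ and $2w+1$. We have
\[
R(2,1)\circ R(3,0)=R(6,3)=R(3,1)\circ R(2,1).
\]
Similarly, the row $(10)$ equals both $(2)\circ R(5,0)$ and $(2)\circ R(2,1)\circ R(2,0)$. So neither the straight factors in Theorem~\ref{thm:intro-unique} nor their number is unique.
\end{example}

\begin{lemma}\label{lem:straight}
A straight diagram or pattern is equal to its rotation, and all of its factors are straight.
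\end{lemma}

\begin{proof}
Lines are fixed by rotation. If $\Sigma$ is straight, then $\square\circ\Sigma^*=\square\circ\Sigma$, so $\Sigma^*=\Sigma$ by Proposition~\ref{prop:periods}.

Call a letter of a diagram \emph{interior} if it is not one of the first two or last two. A diagram is a line exactly when its interior letters depend only on the parity of their positions. Suppose $F=D\circ\Pi$ is a line. The interior letters of $D$ of a given parity are interior letters of $F$ in a single $p$-class, so $D$ is a line. The word $\square\circ\Pi$ is obtained from $F$ by deleting an even number of consecutive interior letters, so $\Pi$ is straight. For a straight product $\Pi'\circ\Pi$, apply this to $(\square\circ\Pi')\circ\Pi$.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:two-periods}
Let $F$ have $n$ diagonals, and let $p<q\le n/2$ be periods of $F$ with $p\nmid q$.
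\begin{enumerate}
\item[(1)] The number $g=\gcd(p,q)$ is a period of $F$.
\item[(2)] If $g=1$, then either $F$ is a line, or $F=G\circ\Sigma$, where $G\neq\square$ and $\Sigma$ is a straight pattern of length $pq$.
\end{enumerate}
\end{thm}

For the proof, write $p=gp_0$ and $q=gq_0$, so that $p_0$ and $q_0$ are coprime and $2\le p_0<q_0$. We call the $2g$ residue classes modulo $2g$ \newword{strands}. Number the positions in a strand by $j=0,1,\ldots,\ell-1$. The $p$-classes and $q$-classes in it are then the classes of $j$ modulo $p_0$ and modulo $q_0$. Proposition~\ref{prop:periods} and the bound $q\le n/2$ give two facts.
\begin{enumerate}
\item[\textbf{F1.}] Every $q$-class has at least two positions, and each mixed one has at least three.
\item[\textbf{F2.}] The signs of the unmixed $q$-classes sum to zero.
\end{enumerate}

\begin{lemma}\label{lem:strand}
Suppose a strand contains no mixed $p$-class, or contains one mixed $p$-class and at most one mixed $q$-class. Then all its unmixed classes, of both kinds, have the same sign. Consequently, if it contains a mixed class of one kind, it also contains a mixed class of the other.
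\end{lemma}

\begin{proof}
Form a cycle on the vertex set $\mathbb Z/p_0$, with an edge $\varepsilon_i$ from $i$ to $i+q_0$ for each $0\le i<p_0$. (For $p_0=2$ there are two parallel edges.) Call $\varepsilon_i$ \emph{tied} if there is some $j\equiv i\pmod{p_0}$ such that $j$ and $j+q_0$ are positions in an unmixed $q$-class. Two unmixed $p$-classes joined by a tied edge have the same sign.

By F1, the choice $j=i$ ties $\varepsilon_i$ unless the $q$-class of $i$ is mixed. In that case $i+2q_0<\ell$, so $i+p_0$ and $i+p_0+q_0$ are also positions. They lie in a different $q$-class from $i$. Thus $\varepsilon_i$ is tied unless $i$ and $i+p_0$ represent the two mixed $q$-classes. If this happened for two indices $i\neq i'$, we would have $i'\equiv i+p_0$ and $i\equiv i'+p_0$ modulo $q_0$. Then $q_0$ would divide $2p_0$, which is impossible.

So at most one edge is untied, and none is untied unless the strand contains both mixed $q$-classes. Delete the untied edges and the mixed $p$-classes. Under our hypothesis this removes at most one edge or one vertex, so the cycle stays connected. Hence the unmixed $p$-classes have a common sign. Every $q$-class meets two different $p$-classes by F1, and at least one of these is unmixed. So the unmixed $q$-classes have that sign too. Any letter of the opposite sign must then lie in a mixed class of each kind.
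\end{proof}

\begin{lemma}\label{lem:two-strands}
There are two strands which each contain exactly one mixed $p$-class and exactly one mixed $q$-class.
\end{lemma}

\begin{proof}
Suppose one strand contains both mixed $p$-classes. By Lemma~\ref{lem:strand}, the other $2g-1$ strands are constant, so the first strand also contains both mixed $q$-classes. In the sum of F2, the constant strands contribute an odd multiple of $q_0$. The remaining strand contributes at most $q_0-2$ in absolute value. This is a contradiction.

So the mixed $p$-classes lie in different strands. If one of these contained no mixed $q$-class, it would violate Lemma~\ref{lem:strand}. Each therefore contains exactly one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-periods}]
By Lemma~\ref{lem:two-strands}, Lemma~\ref{lem:strand} applies to every strand, and all but two strands are constant. This proves (1).

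Now let $g=1$ and $m=pq$. The strands are the even positions and the odd positions. By the Chinese remainder theorem, each is constant outside a single residue class modulo $2m$. By F2, the two constant signs are opposite.

Suppose first that the even sign is $\mi$ and the odd sign is $\pl$. Since $x_0=\pl$ and $x_{2n+1}=\mi$, the exceptional classes are those of $0$ and $2n+1$. If $m>n$, these classes contain no other positions, so $F$ is a row.

If $m\le n$, then $m$ is a period. Write $F=G\circ\Sigma$, with $\Sigma$ of length $m$ and overlap $w$. The pattern $\Sigma$ is $(\mi\pl)^m$ with holes in positions $0$ and $2w+1$. Hence $\square\circ\Sigma$ is a row and $\Sigma$ is straight. If $G=\square$, then $F$ is itself a row.

If the signs are the other way around, the exceptional classes are those of $1$ and $2n$. The same argument applies, with columns in place of rows.
\end{proof}

\section{Unique factorization}\label{sec:factorization}

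We exclude the diagram $\square$, for which $\kappa=0$ and there is nothing to prove.

\begin{definition}
A pattern is \newword{prime} if it has length greater than $1$ and is not a product of two such patterns. A diagram with $n\ge2$ diagonals is prime if it has no period $p$ with $2\le p\le n/2$. A \newword{complete factorization} is an expression
\[
F=D\circ\Pi_1\circ\cdots\circ\Pi_r\qquad(r\ge0)
\]
in which every factor is prime. Its \newword{normal form} is obtained by replacing each maximal run of consecutive straight factors by its product.
\end{definition}

Any factorization can be made complete. First discard the patterns of length $1$. If $D=\square$, take $\square\circ\Pi_1$ as the first factor instead. Then split factors for as long as possible.

\subsection{The normal form}

Theorem~\ref{thm:intro-unique} says that the normal form depends only on $F$.

\begin{proof}[Proof of Theorem~\ref{thm:intro-unique}]
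We use induction on the number $n$ of diagonals. A prime diagram has only one complete factorization. Otherwise, take two complete factorizations, with last factors $\Pi$ and $\Pi'$ of lengths $p\le q\le n/2$.

If $p=q$, Proposition~\ref{prop:periods} shows that $\Pi=\Pi'$ and that the preceding factors have the same product. We are done by induction.

Suppose $p<q$. Since $\Pi'$ is prime, Lemma~\ref{lem:nested} gives $p\nmid q$. By Theorem~\ref{thm:two-periods}(1), $\gcd(p,q)$ is a period which properly divides $p$. Since $\Pi$ is prime, this period is $1$, and Theorem~\ref{thm:two-periods}(2) applies. If $F$ is a line, all factors are straight by Lemma~\ref{lem:straight}, and both normal forms consist of $F$ alone.

In the remaining case, $F=G\circ\Sigma$ with $G\ne\square$ and $\Sigma$ straight of length $pq$. By Lemma~\ref{lem:nested},
\[
\Sigma=\Sigma_1\circ\Pi=\Sigma_2\circ\Pi'
\]
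for some patterns $\Sigma_1$ and $\Sigma_2$. All factors of $\Sigma$ are straight. Fix a complete factorization $\mathcal G$ of $G$.

Deleting $\Pi$ from the first factorization of $F$ leaves a complete factorization of $G\circ\Sigma_1$. By induction, it has the same normal form as $\mathcal G$ followed by prime factors of $\Sigma_1$. So the normal form of the first factorization of $F$ is obtained by appending $\Sigma$ to $\mathcal G$ and multiplying out the straight runs. The same description holds for the second factorization.
\end{proof}

\subsection{Rotating the factors}

\begin{proof}[Proof of Theorem~\ref{thm:intro-classes}]
By Proposition~\ref{prop:periods}, a pattern $\Pi$ equals its rotation if and only if the diagram $\square\circ\Pi$ does. So $\kappa$ may be computed from the patterns. By Lemma~\ref{lem:straight}, only non-straight factors contribute to it. Theorem~\ref{thm:intro-unique} then shows that $\kappa(F)$ is well defined.

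Let $\mathcal O(F)$ be the set of diagrams obtained by rotating some factors in a complete factorization of $F$. Straight factors are fixed by rotation, so this set depends only on the normal form, and hence only on $F$. By \eqref{eqn:rotation}, rotating a factor of an arbitrary factorization amounts to rotating each of its prime factors. Therefore $F'\approx F$ if and only if $F'\in\mathcal O(F)$.

Rotation preserves primality, so the expression that exhibits $F'\in\mathcal O(F)$ is a complete factorization of $F'$. Using it to compute $\mathcal O(F')$, we find $\mathcal O(F')=\mathcal O(F)$. Thus $\approx$ is an equivalence relation.

Finally, a diagram and the lengths of its patterns determine all the factors, by repeated use of Proposition~\ref{prop:periods}. The $2^{\kappa(F)}$ choices of factors therefore give distinct diagrams.
\end{proof}

\section{Connection to skew Schur functions}\label{sec:schur}

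\subsection{The identities}

For Corollary~\ref{cor:intro} we need to know that $F\approx F'$ implies $F\sim F'$. This is the main theorem of \cite{MW}, where it is proved under an additional Hypothesis V. We include a short argument that applies to every pattern. As in their use of Sylvester's identity, the idea is to eliminate the periodic part of a determinant.

\begin{proposition}\label{prop:sufficiency}
If $D\sim D'$, then $D\circ\Pi\sim D'\circ\Pi$ for every pattern $\Pi$. Consequently, $F\approx F'$ implies $F\sim F'$.
\end{proposition}

\begin{proof}
Equivalent diagrams have the same numbers of rows and of columns \cite[Section 3]{MW}. So $D$ and $D'$ have the same number $\rho$ of rows and the same number $d$ of diagonals. Put $n=dp+w$.

Let $K=\mathbb Q(h_1,h_2,\ldots)$ and $h(z)=\sum_{j\ge0}h_jz^j$, and set
\[
v_{2t}=z^th(z),\qquad v_{2t+1}=z^t.
\]
For a word $x$ of length $2N$ and sum zero, consider the vectors $v_k$ with $x_k=\pl$ in $K[z]/(z^N)$. Expanding along the monomials among them shows that their determinant is $\pm\det(h_{j-i})_{i\in I(x),\,j\in J(x)}$.

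Extend $\Pi$ periodically. Let $Q$ be the quotient of $K[z]/(z^{n+1})$ by the span of the $v_k$ with $0\le k\le2n+1$ and $\Pi_k=\pl$. There are $n-d$ such vectors, and they are independent because $s_{D\circ\Pi}\ne0$. Thus $\dim Q=d+1$. Since $z^pv_k=v_{k+2p}$, the space $Q$ is a module over $K[\zeta]$, where $\zeta=z^p$ acts nilpotently.

Let $a<b$ be the positions of the holes. By \eqref{eqn:sigma}, filling the holes in one period with $\pl,\mi$ or with $\mi,\pl$ gives a word with nonnegative heights. Both words have nonzero determinant, so each of $v_a$ and $v_b$ spans $Q/\zeta Q$. By Nakayama's lemma, each generates $Q$. We may therefore identify $Q$ with $K[\zeta]/(\zeta^{d+1})$ so that
\[
v_b=1,\qquad v_a=\eta_0+\eta_1\zeta+\cdots+\eta_d\zeta^d,\qquad\eta_0\ne0.
\]
Computing the determinant \eqref{eqn:JT} of $D\circ\Pi$ through this quotient gives
\[
s_{D\circ\Pi}=\pm c\,\det(\eta_{j-i})_{i\in I(D),\,j\in J(D)}=\pm c\,\eta_0^{\rho}\,\varphi(s_D).
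\]
Here $c$ depends only on $\Pi$ and $d$, and $\varphi$ is the substitution $h_j\mapsto\eta_j/\eta_0$. Hence $s_{D\circ\Pi}=\pm s_{D'\circ\Pi}$, and the sign is positive because both functions are Schur positive.

In particular $D^*\circ\Pi\sim D\circ\Pi$, and so also $D\circ\Pi^*=(D^*\circ\Pi)^*\sim D\circ\Pi$. Composing with further patterns on the right shows that any one factor may be rotated.
\end{proof}

\subsection{Class sizes and skew staircases}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
By Proposition~\ref{prop:sufficiency}, the skew-equivalence class of $F$ contains $\mathcal O(F)$. This set has $2^{\kappa(F)}$ elements, which proves (1).

For (2), let $D\sim D'$, with $D\ne\square$. Then $D\circ\St$ and $D'\circ\St$ are equivalent skew staircases with the same outer shape, by Example~\ref{ex:staircase} and Proposition~\ref{prop:sufficiency}. By hypothesis, $D'\circ\St\in\mathcal O(D\circ\St)$.

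We may compute this set from any complete factorization. Since $\St$ has length $2$, it is prime, so we can use a complete factorization of $D$ followed by $\St$. Then $D'\circ\St$ equals $D''\circ\St$ or $D''\circ\St^*$ for some $D''\approx D$. Uniqueness for the period $2$ gives $D'=D''$.
\end{proof}

\section{Conjectures}\label{sec:conjectures}

The part of Conjecture~\ref{conj:MW} that remains open can now be stated without reference to $W$ or to Hypotheses I--IV. Suppose that exactly two residue classes modulo $2p$ in the word of $F$ contain both signs. The \newword{$p$-reversal} of $F$ reverses and negates the subword in these two classes, and leaves the other letters alone.

By Proposition~\ref{prop:periods}, this move takes $D\circ\Pi$ to $D^*\circ\Pi$. It rotates an initial segment of the factors, so any single factor can be rotated by at most two reversals. Conversely, Theorem~\ref{thm:intro-classes} shows that a sequence of reversals never leaves $\mathcal O(F)$. Hence Conjecture~\ref{conj:MW}, including the formula for the class size, is equivalent to the following statement.

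\begin{conjecture}
If $F$ and $F'$ are connected and $s_F=s_{F'}$, then $F'$ is obtained from $F$ by a sequence of $p$-reversals.
\end{conjecture}

\end{document}
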